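\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Sh}{\widetilde{\mathcal{S}h}}
\newcommand{\pos}{\operatorname{pos}}

\title[Two flags and a line]{Two flags and a line, affine flags, and the Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=GL(n)$, with Borel subgroup $B$ and flag variety $\B_n$. Colarusso and Evens proved that the $G$-orbits on $\B_n\times\B_n\times\PP^{n-1}$ and the $B$-orbits on a certain open subset $\X$ of $\B_{n+1}$ form isomorphic posets. We give a short proof, by observing that $\X$ is a $\C^\times$-bundle over $\B_n\times\PP^{n-1}$ whose fibres are the orbits of the centre of $G$. The argument uses no parameterization of the orbits and no description of their closures. It gives the uniform interpretation of the correspondence for which Colarusso and Evens ask, and it also yields their theorem on monoid actions. We then prove Magyar's rank criterion for complete flags by a short induction, so that the embedding of these posets into a product of two Bruhat orders also receives a self-contained proof.
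\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=GL(n)$ be the complex general linear group, $B$ its subgroup of upper triangular matrices, and $\B_n$ the variety of complete flags in $\C^n$. The diagonal action of $G$ on
\[
Y:=\B_n\times\B_n\times\PP^{n-1}
\]
has finitely many orbits \cite{MWZ}. Magyar \cite{Magyar} determined their closures, and Travkin \cite{Travkin} attached to them a mirabolic Robinson--Schensted--Knuth correspondence. Recently Colarusso and Evens \cite{CE}, continuing \cite{Shpairs} and \cite{Siorbits}, compared these orbits with the $B$-orbits on $\B_{n+1}$. The purpose of this paper is to give a simple geometric proof of their comparison theorem.

In more detail, regard $G$ as the subgroup of $GL(n+1)$ which preserves $\C^n$ and fixes $e_{n+1}$. Let $\E$ be the standard flag in $\C^n$. For $1\le i\le n$, consider the flag
\begin{equation}\label{eq:basepoints}
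\E_{1,i+1}:=(e_i+e_{n+1}\subset e_1\subset\dots\subset e_{i-1}\subset e_{n+1}\subset e_{i+1}\subset\dots\subset e_n)
\end{equation}
in $\C^{n+1}$, and put $Q_{1,i+1}:=G\cdot\E_{1,i+1}$ and $\X:=\bigcup_{i=1}^nQ_{1,i+1}$. The main theorem of \cite{CE} is the following.

\begin{thm}[{\cite[Theorem 1.1]{CE}}; see Theorem \ref{thm:main}]\label{thm:introorbits}
The rule
\begin{equation}\label{eq:rule}
\calO=G\cdot(\E,g\E,[e_i])\ \longmapsto\ \calO^{op}=B\cdot g^{-1}\E_{1,i+1}\qquad(g\in G,\ 1\le i\le n)
\end{equation}
defines a bijection $G\backslash Y\to B\backslash\X$. For all $\calO',\calO\in G\backslash Y$,
\[
\calO'\subset\overline{\calO}\iff\calO'^{\,op}\subset\overline{\calO^{op}}.
\]
\end{thm}

In \cite{CE} the bijection is constructed separately for each $i$, extending the case $i=n$ treated in \cite{CE21I}. The difficulty is then to compare the closures of orbits belonging to different values of $i$. For this, the authors compute the bijection in terms of decorated permutations, by an induction on the weak order, and apply Magyar's theorem in dimensions $n$ and $n+1$. They ask for a construction that treats all $i$ at once.

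We obtain one as follows. A flag in $\C^{n+1}$ whose line is not contained in $\C^n$ cuts out a flag of affine subspaces in the hyperplane $\C^n+e_{n+1}$. An affine flag is the same as a point $v\in\C^n$ together with a flag $F\in\B_n$ of directions, and $\X$ is the locus $v\ne0$. Thus
\[
\X\cong\B_n\times(\C^n\setminus\{0\}).
\]
Since $B$ contains the scalars, replacing $v$ by the line $[v]$ does not change the poset of $B$-orbits. The $B$-orbits on $\B_n\times\PP^{n-1}$ are the $G$-orbits on $Y$ with one flag held fixed. If we hold the \emph{second} flag fixed, rather than the first as in \cite{CE}, the resulting bijection is exactly (\ref{eq:rule}).

The same picture proves the theorem of \cite{CE} on monoid actions, whose definitions we recall in Section \ref{s:monoid}.

\begin{thm}[{\cite[Theorem 1.3]{CE}}]\label{thm:intromonoid}
For $\calO\in G\backslash Y$ and $1\le k\le n-1$,
\[
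(m(s_k)*_1\calO)^{op}=m(s_{k+1})*_R\calO^{op},\qquad
(m(s_k)*_2\calO)^{op}=m(s_k)*_L\calO^{op}.
\]
\end{thm}

Each $B$-orbit $\cZ$ on $\B_{n+1}$ has a standardized Shareshian pair $\Sh(\cZ)\in W_{n+1}\times W_{n+1}$, where $W_{n+1}$ is the symmetric group. The principal application in \cite{CE} is the next statement.

\begin{thm}[{\cite[Corollary 1.2]{CE}}]\label{thm:introbruhat}
The map $\calO\mapsto\Sh(\calO^{op})$ embeds the poset $G\backslash Y$ into $W_{n+1}\times W_{n+1}$ with the product of the Bruhat orders.
\end{thm}

This follows from Theorem \ref{thm:introorbits} and \cite[Theorem 3.4]{Shpairs}, but the proof of the latter again rests on Magyar's theorem. We remove this dependence by proving Magyar's criterion for complete flags directly (Theorem \ref{thm:rank}). Magyar's own argument passes through a classification of the minimal degenerations, and so gives more than ours; it also covers partial flags.

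The three theorems above are due to Colarusso and Evens, and the rank criterion is due to Magyar. Our contribution is the proofs, and their tools are classical. Affine flags are the usual description of the open orbit on $\B_{n+1}$ of the stabilizer of a hyperplane. The stabilizer computation in \cite[Theorem 3.3]{CE} can be viewed as this description at the single point $\E_{1,i+1}$. Our induction along $\PP^1$-fibrations in Section \ref{s:bruhat} follows the standard pattern for Bruhat orders, as in \cite{RS}, and the bases used there are those underlying Travkin's labelling of orbits in \cite{Travkin}.

The paper is arranged as follows. Section \ref{s:prelim} fixes notation and records two elementary lemmas. Section \ref{s:corresp} proves Theorem \ref{thm:introorbits}, using nothing beyond these lemmas. Section \ref{s:monoid} treats the monoid actions. Section \ref{s:bruhat} proves the rank criterion and Theorem \ref{thm:introbruhat}, and ends with the example $n=2$.

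\section{Preliminaries and Conventions}\label{s:prelim}

\subsection{Conventions}
Varieties are complex and carry the Zariski topology. If a group $H$ acts on a variety $Z$, then $H\backslash Z$ is the set of orbits, ordered by inclusion of closures. For orbits in a stable subvariety, this order is the same whether closures are taken in the subvariety or in $Z$.

The $q$-dimensional member of a flag $F$ is $F_q$, and $(v_1\subset v_2\subset\cdots)$ is the flag with $F_q=\operatorname{span}\{v_1,\dots,v_q\}$. We write $e:=e_{n+1}$, and we write points of $Y$ as $x=(F,E,L)$.

The \emph{pencil} $\Lambda_k(F)\cong\PP^1$ is the set of flags that agree with $F$ except possibly in dimension $k$. For $x\in Y$, the pencils $\Lambda^1_k(x)$ and $\Lambda^2_k(x)$ are obtained by varying the first and the second flag of $x$ in this way.

\subsection{Open maps and orbit posets}
Both of the following lemmas are standard.

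\begin{lem}\label{l:open}
Let $f:Z\to Z'$ be continuous, open and surjective. Then $f^{-1}(\overline A)=\overline{f^{-1}(A)}$ for all $A\subset Z'$. Consequently $A'\subset\overline A$ if and only if $f^{-1}(A')\subset\overline{f^{-1}(A)}$.
\end{lem}

\begin{proof}
Continuity gives $\overline{f^{-1}(A)}\subset f^{-1}(\overline A)$. If an open neighbourhood $U$ of $z$ misses $f^{-1}(A)$, then $f(U)$ is an open neighbourhood of $f(z)$ missing $A$. This gives the other inclusion. The last assertion follows by surjectivity.
\end{proof}

\begin{lem}\label{l:basepoint}
Let $Z$ be a $G$-variety and $H\subset G$ a closed subgroup. Then $\calO\mapsto\calO_H:=\{z:(z,1H)\in\calO\}$ is an isomorphism of posets $G\backslash(Z\times G/H)\to H\backslash Z$.
\end{lem}

\begin{proof}
The map is a bijection with inverse $H\cdot z\mapsto G\cdot(z,1H)$. Define $f:Z\times G\to Z\times G/H$ by $f(z,g)=(gz,gH)$. It is an automorphism of $Z\times G$ followed by the smooth quotient map, so it is open and surjective. Since $f^{-1}(\calO)=\calO_H\times G$ has closure $\overline{\calO_H}\times G$, Lemma \ref{l:open} finishes the proof.
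\end{proof}

\section{The Correspondence Between $G$-orbits on $Y$ and $B$-orbits on $\X$}\label{s:corresp}

For $F\in\B_n$ and $v\in\C^n$, define $\theta(F,v)\in\B_{n+1}$ by
\begin{equation}\label{eq:theta}
\theta(F,v)_{q+1}:=F_q\oplus\C(v+e),\qquad 0\le q\le n.
\end{equation}

\begin{prop}\label{p:affine}
The map $\theta$ is a $G$-equivariant isomorphism of $\B_n\times\C^n$ onto the open set $\Omega:=\{\F\in\B_{n+1}:\F_1\not\subset\C^n\}$. It sends $(\E,e_i)$ to $\E_{1,i+1}$, and it sends $\B_n\times(\C^n\setminus\{0\})$ onto $\X$.
\end{prop}

\begin{proof}
Equivariance holds because $G$ fixes $e$. For $\F\in\Omega$, let $v+e$ be the vector of $\F_1$ with last coordinate $1$, and let $F_q=\F_{q+1}\cap\C^n$. The $F_q$ are the kernels of the surjections $\F_{q+1}\to\C^{n+1}/\C^n$. Hence $\F\mapsto(F,v)$ is a morphism, and it is inverse to $\theta$.

Comparing (\ref{eq:basepoints}) with (\ref{eq:theta}) gives $\theta(\E,e_i)=\E_{1,i+1}$. Since $B\cdot e_i=\E_i\setminus\E_{i-1}$, the $G$-orbits of the points $(\E,e_i)$ cover exactly $\B_n\times(\C^n\setminus\{0\})$. The image of this set is therefore $\X$.
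\end{proof}

We may thus define a morphism
\[
j:\X\to Y,\qquad j(\theta(F,v)):=(F,\E,[v]).
\]
The next result contains Theorem \ref{thm:introorbits}.

\begin{thm}\label{thm:main}
The map $\calO\mapsto j^{-1}(\calO)$ is an isomorphism of posets $G\backslash Y\to B\backslash\X$, and it is given by the rule \emph{(\ref{eq:rule})}.
\end{thm}

\begin{proof}
By Lemma \ref{l:basepoint}, fixing the second flag to be $\E$ gives an isomorphism of posets $G\backslash Y\to B\backslash(\B_n\times\PP^{n-1})$. By Proposition \ref{p:affine}, the map
\[
\rho:\X\to\B_n\times\PP^{n-1},\qquad\theta(F,v)\mapsto(F,[v])
\]
is a $B$-equivariant $\C^\times$-bundle, so it is open and surjective. The scalar matrices lie in $B$, fix $F$, and rescale $v$. They therefore act transitively on each fibre of $\rho$. Hence taking preimages under $\rho$ is a bijection $B\backslash(\B_n\times\PP^{n-1})\to B\backslash\X$, and it is an isomorphism of posets by Lemma \ref{l:open}. The composite of the two isomorphisms is $\calO\mapsto j^{-1}(\calO)$.

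Finally, $g^{-1}\E_{1,i+1}=\theta(g^{-1}\E,g^{-1}e_i)$, so
\[
j(g^{-1}\E_{1,i+1})=(g^{-1}\E,\E,[g^{-1}e_i])=g^{-1}\cdot(\E,g\E,[e_i]).
\]
Thus the $B$-orbit $j^{-1}(G\cdot(\E,g\E,[e_i]))$ contains $g^{-1}\E_{1,i+1}$. This is (\ref{eq:rule}).
\end{proof}

\begin{rem}
Let $S_i$ be the stabilizer of $[e_i]$ in $B$. The set of triples $(F,E,L)$ with $(F,L)\in G\cdot(\E,[e_i])$ has preimage $Q_{1,i+1}$ under $j$. So Lemma \ref{l:basepoint} and Theorem \ref{thm:main} also give the isomorphism $S_i\backslash\B_n\cong B\backslash Q_{1,i+1}$ of \cite[Theorem 1.4]{CE}.
\end{rem}

\section{The Correspondence and Monoid Actions}\label{s:monoid}

Let $\calO=G\cdot x$ be an orbit on $Y$. For $a=1,2$, the orbit $m(s_k)*_a\calO$ is by definition the dense $G$-orbit in $G\cdot\Lambda^a_k(x)$. It exists because this set is irreducible and the number of orbits is finite (by \cite{MWZ}, or by Theorem \ref{thm:rank} below).

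Let $\cZ=B\cdot\F$ be an orbit on $\B_{n+1}$, and let $P_k\supset B$ be the minimal parabolic subgroup of $G$ with $P_k\cdot\E=\Lambda_k(\E)$. Then $m(s_k)*_R\cZ$ is the dense $B$-orbit in $B\cdot\Lambda_k(\F)$, and $m(s_k)*_L\cZ$ is the dense $B$-orbit in $P_k\cdot\F$.

\begin{proof}[Proof of Theorem \ref{thm:intromonoid}]
Choose $\F=\theta(F,v)$ in $\calO^{op}$, and let $x=j(\F)$. By Theorem \ref{thm:main}, $j^{-1}(G\cdot j(A))=B\cdot A$ for every subset $A\subset\X$.

By (\ref{eq:theta}), $\Lambda_{k+1}(\F)=\theta(\Lambda_k(F)\times\{v\})$, and $j$ maps this set onto $\Lambda_k^1(x)$. For $p\in P_k$ we have $j(p\F)=p\cdot(F,p^{-1}\E,[v])$, and $p^{-1}\E$ runs through $\Lambda_k(\E)$. Therefore
\begin{equation}\label{eq:saturation}
j^{-1}(G\cdot\Lambda^1_k(x))=B\cdot\Lambda_{k+1}(\F),\qquad
j^{-1}(G\cdot\Lambda^2_k(x))=P_k\cdot\F.
\end{equation}
In each equation, Theorem \ref{thm:main} identifies the posets of orbits contained in the two sets. In particular, it matches their dense orbits.
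\end{proof}

\begin{rem}
For these actions, the type of a root is determined by the number of orbits in the relevant set and by whether the given orbit is the dense one \cite[Section 4]{CE}. So (\ref{eq:saturation}) shows that root types are preserved as well.
\end{rem}

\begin{rem}
The operator $m(s_1)*_R$ does not occur in Theorem \ref{thm:intromonoid}. Its counterpart on $G\backslash Y$ is called the hidden action in \cite{CE}. By (\ref{eq:theta}),
\[
\Lambda_1(\theta(F,v))\cap\Omega=\{\theta(F,v'):v'\in v+F_1\}.
\]
Hence the hidden action sends $G\cdot(F,E,L)$ to $G\cdot(F,E,L')$, where $L'$ is a general line in $L+F_1$.
\end{rem}

\section{Closure Relations and Shareshian Pairs}\label{s:bruhat}

\subsection{The rank criterion}
A basis is \emph{adapted} to a flag $F$ if each $F_q$ is spanned by basis vectors. In that case $F$ defines a total order $<_F$ on the basis. By the Bruhat decomposition, any two flags $E,F$ in $\C^m$ have a common adapted basis. Writing $E=(b_1\subset\dots\subset b_m)$ and $F=(b_{w(1)}\subset\dots\subset b_{w(m)})$, we obtain their relative position $\pos(E,F):=w\in W_m$, which is independent of the basis.

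For $x=(F,E,L)\in Y$, let $\ell(x)$ be the length of $\pos(E,F)$. It is the number of pairs of basis vectors on which $<_E$ and $<_F$ disagree. For $0\le p,q\le n$ and $\epsilon\in\{0,1\}$, put
\[
d_x(p,q,\epsilon):=\dim(E_p+F_q+\epsilon L),
\]
where $0L=0$ and $1L=L$. Magyar's two rank numbers are $p+q-d_x(p,q,0)$ and $p+q+1-d_x(p,q,1)$. We write $d_y\le d_x$ for pointwise inequality.

\begin{thm}[Magyar \cite{Magyar}]\label{thm:rank}
For $x,y\in Y$, we have $y\in\overline{G\cdot x}$ if and only if $d_y\le d_x$. In particular, $d_x$ determines $G\cdot x$.
\end{thm}

The proof uses two lemmas. The first finds a pencil along which $x$ degenerates, and the second lets $y$ follow it.

\begin{lem}\label{l:pencil}
Let $x=(F,E,L)$ with $E\ne F$. After exchanging the two flags if necessary, there is an index $q$ such that the pencil $\Lambda_q^1(x)$ lies in $\overline{G\cdot x}$ and contains a point $z$ with $\ell(z)=\ell(x)-1$.
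\end{lem}

\begin{proof}
Let $L=[v]$. Choose a basis adapted to $E$ and $F$ for which the set $K$ of basis vectors occurring in $v$ has the largest possible size. Then
\begin{equation}\label{eq:ideal}
c\le_Ec',\quad c\le_Fc',\quad c\notin K\qquad\Longrightarrow\qquad c'\notin K,
\end{equation}
since otherwise replacing $c'$ by $c'-c$ would enlarge $K$.

We claim that, after possibly exchanging $E$ and $F$, there are basis vectors $a,b$ such that
\begin{equation}\label{eq:goodpair}
\text{$b$ is the successor of $a$ for $<_F$,}\qquad b<_Ea,\qquad(a\notin K\text{ or }b\in K).
\end{equation}
As the two orders differ, some pair $a,b$ satisfies the first two conditions. If $b\in K$ we are done, so suppose $b\notin K$. List the basis vectors from $b$ to $a$ in the order $<_E$. The first is $\ge_Fb$ and the last is not. So the list has consecutive terms $a'<_Eb'$ with $b'<_Fb\le_Fa'$. By (\ref{eq:ideal}), $a'\notin K$. Thus $a',b'$ satisfy (\ref{eq:goodpair}) with $E$ and $F$ exchanged, which proves the claim.

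Let $\alpha$ and $\beta$ be the coefficients of $a$ and $b$ in $v$. By (\ref{eq:goodpair}), $\alpha=0$ or $\beta\neq0$, so there is $\gamma\in\C$ with $\alpha+\gamma\beta=0$. For $t\in\C$ with $1+t\gamma\ne0$, define $g_t\in G$ by
\[
g_t(a)=a+tb,\qquad g_t(b)=(1+t\gamma)b,
\]
with the other basis vectors fixed. Then $g_t$ fixes $v$, and it fixes $E$ because $b<_Ea$. If $a$ is the $q$-th vector for $<_F$, then $g_t$ preserves $F_k$ for $k\ne q$, while $g_tF_q=F_{q-1}+\C(a+tb)$. Hence all but finitely many points of $\Lambda^1_q(x)$ lie in $G\cdot x$. For $z$, take the point of the pencil in which $F_q$ is replaced by $F_{q-1}+\C b$.
\end{proof}

\begin{lem}\label{l:lift}
Let $1\le q\le n-1$, and suppose that $d_y(p,k,\epsilon)\le d_x(p,k,\epsilon)$ for all $p$, all $\epsilon$, and all $k\neq q$. Then $d_{y'}\le d_x$ for some $y'\in\Lambda^1_q(y)$.
\end{lem}

\begin{proof}
Write $x=(F,E,L)$ and $y=(F',E',L')$. For an index $a=(p,\epsilon)$, put
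\[
V_a=E_p+F_{q-1}+\epsilon L,\qquad V'_a=E'_p+F'_{q-1}+\epsilon L',
\]
so that $\dim V'_a\le\dim V_a$. We need a $q$-dimensional space $M$, lying between $F'_{q-1}$ and $F'_{q+1}$, such that
\begin{equation}\label{eq:need}
\dim(V'_a+M)\le\dim(V_a+F_q)\quad\text{for all }a.
\end{equation}
Call $a$ \emph{tight} if $\dim V'_a=\dim V_a$ and $F_q\subset V_a$. For example, $(n,0)$ is tight. If $a$ is not tight, then $\dim V'_a<\dim(V_a+F_q)$, so (\ref{eq:need}) holds at $a$ for every $M$. If $a$ is tight, then (\ref{eq:need}) holds at $a$ whenever $M\subset V'_a$. Such an $M$ exists, because
\[
\dim(V'_a+F'_{q+1})\le\dim(V_a+F_{q+1})\le\dim V_a+1=\dim V'_a+1
\]
gives $\dim(V'_a\cap F'_{q+1})\ge q$.

It therefore suffices to show that among the spaces $V'_a$ with $a$ tight there is a smallest one. For this, we show that the intersection of any two of them contains a member of the family.

Let $a,b$ be tight, and suppose that neither of $V'_a,V'_b$ contains the other. Up to order, we then have $a=(p,0)$ and $b=(r,1)$, with $r<p$ and $L'\not\subset V'_a$. Also $L\not\subset V_a$, since
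\[
\dim(V_a+L)\ge\dim(V'_a+L')=\dim V'_a+1=\dim V_a+1.
\]
Put $c=(r,0)$. As $V_b=V_c+L$ and $V_c\subset V_a$, the space $V_c$ equals $V_a\cap V_b$ and has codimension one in $V_b$. In the same way, $V'_c$ equals $V'_a\cap V'_b$ and has codimension one in $V'_b$. Hence $F_q\subset V_c$ and $\dim V'_c=\dim V_c$. So $c$ is tight, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
The set $\{y:d_y\le d_x\}$ is closed and $G$-stable, so it contains $\overline{G\cdot x}$. For the converse, let $x=(F,E,L)$ and $y=(F',E',L')$ satisfy $d_y\le d_x$. We use induction on $\ell(x)$.

Suppose $\ell(x)=0$, so that $E=F$. Then $\dim(E'_p+F'_p)\le p$ for all $p$, so $E'=F'$. After translating $y$, we may assume that both equal $E$. Let $p$ be minimal with $L\subset E_p$. Then $d_y(p,0,1)\le p$, so $L'\subset E_p$. The orbit of $L$ under the stabilizer of $E$ is dense in $\PP(E_p)$, and so $y\in\overline{G\cdot x}$.

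Suppose $\ell(x)>0$. The statement is symmetric in the two flags, so we may take $q$ and $z$ as in Lemma \ref{l:pencil}. Since $d_z(p,k,\epsilon)=d_x(p,k,\epsilon)$ for $k\ne q$, Lemma \ref{l:lift} gives $y'\in\Lambda^1_q(y)$ with $d_{y'}\le d_z$. By induction, $y'\in\overline{G\cdot z}$.

Let $\pi$ be the $G$-equivariant $\PP^1$-bundle map on $Y$ which forgets the $q$-th member of the first flag. Its fibres are the pencils $\Lambda^1_q$. We have $\pi(y)=\pi(y')\in\overline{\pi(G\cdot z)}$, so Lemma \ref{l:open} gives
\[
y\in\overline{\pi^{-1}(\pi(G\cdot z))}=\overline{G\cdot\Lambda^1_q(x)}\subset\overline{G\cdot x}.
\]
Finally, if $d_x=d_y$, then $G\cdot x$ and $G\cdot y$ have the same closure, and hence coincide.
\end{proof}

\subsection{Shareshian pairs}
The group $B$ fixes the two flags
\[
\E^+:=(e_1\subset\dots\subset e_n\subset e),\qquad\E^*:=(e\subset e_1\subset\dots\subset e_n).
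\]
The standardized Shareshian pair \cite{Shpairs} of an orbit $\cZ=B\cdot\F$ on $\B_{n+1}$ is
\[
\Sh(\cZ)=\bigl(\pos(\E^+,\F),\ \pos(\E^*,\F)\bigr).
\]
We use the classical description of the Bruhat order \cite[Section 10.5]{Fulton}. For flags $A,C,C'$ in $\C^m$, the following three conditions are equivalent:
\begin{enumerate}
\item $\pos(A,C')\le\pos(A,C)$;
\item $\dim(A_p+C'_q)\le\dim(A_p+C_q)$ for all $p,q$;
\item $C'$ lies in the closure of the orbit of $C$ under the stabilizer of $A$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:introbruhat}]
Let $\F=\theta(F,v)\in\calO^{op}$ and $x=j(\F)\in\calO$. For $0\le p,q\le n$, Equation (\ref{eq:theta}) gives
\begin{align*}
\E^+_p+\F_{q+1}&=(\E_p+F_q)\oplus\C(v+e),\\
\E^*_{p+1}+\F_{q+1}&=(\E_p+F_q+\C v)\oplus\C e.
\end{align*}
These spaces have dimensions $d_x(p,q,0)+1$ and $d_x(p,q,1)+1$. The remaining sums involve $\F_0$, $\E^+_{n+1}$ or $\E^*_0$, and their dimensions do not depend on $\F$. So for a second orbit $\calO'=G\cdot y$, the equivalence of (1) and (2) shows that $\Sh(\calO'^{\,op})\le\Sh(\calO^{op})$ if and only if $d_y\le d_x$. By Theorem \ref{thm:rank}, this holds if and only if $\calO'\subset\overline{\calO}$. Injectivity follows.
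\end{proof}

The rank criterion also recovers \cite[Corollaries 5.21 and 5.22]{CE}, and for $i=n$ it recovers \cite[Theorem 3.4]{Shpairs}. Let $B^i\subset G$ be the stabilizer of the flag
\[
\E^i:=(e_i\subset e_1\subset\dots\subset e_{i-1}\subset e_{i+1}\subset\dots\subset e_n).
\]

\begin{cor}
For every $F\in\B_n$, we have $\overline{S_i\cdot F}=\overline{B\cdot F}\cap\overline{B^i\cdot F}$.
\end{cor}

\begin{proof}
Apply Lemma \ref{l:basepoint} with $G/S_i\cong G\cdot(\E,[e_i])$. It shows that $F'\in\overline{S_i\cdot F}$ if and only if $(F',\E,[e_i])\in\overline{G\cdot(F,\E,[e_i])}$. The spaces $\E_p$ and $\E_p+\C e_i$ are precisely the members of the two flags $\E$ and $\E^i$. Now use Theorem \ref{thm:rank} and the equivalence of (2) and (3).
\end{proof}

\subsection{An example}

\begin{exam}
For $n=2$, a point of $\X$ is a nonzero point $v$ of the plane together with an affine line $v+F_1$ through it. The five orbits are listed below, with permutations in one-line notation.
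\[
\begin{array}{l|c|c|c}
\text{orbit of }(F,E,L)&v&F_1&\Sh\\ \hline
F_1=E_1=L&e_1&[e_1]&(312,\,213)\\
F_1=L\neq E_1&e_2&[e_2]&(321,\,312)\\
E_1=L\neq F_1&e_1&[e_2]&(321,\,231)\\
F_1=E_1\neq L&e_2&[e_1]&(312,\,321)\\
F_1,E_1,L\text{ distinct}&e_2&[e_1+e_2]&(321,\,321)
\end{array}
\]
In the product Bruhat order, the first pair is the least, the last is the greatest, and the middle three are incomparable. This is the closure order of the small diagonal, the three partial diagonals, and the open orbit in $(\PP^1)^3$.
\end{exam}

\begin{thebibliography}{MWZ99}

\bibitem[CE21]{CE21I}
M.~Colarusso and S.~Evens, \emph{$B_{n-1}$-bundles on the flag variety, I}, arXiv:2102.02405.

\bibitem[CE24]{Shpairs}
M.~Colarusso and S.~Evens, \emph{$B_{n-1}$-orbits on the flag variety and the Bruhat graph of the symmetric group}, arXiv:2406.10122.

\bibitem[CE25]{Siorbits}
M.~Colarusso and S.~Evens, \emph{Orbits on a product of two flags and a line and the Bruhat order, I}, arXiv:2502.10912.

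\bibitem[CE26]{CE}
M.~Colarusso and S.~Evens, \emph{Orbits on a product of two flags and a line and the Bruhat order, II}, arXiv:2606.30478.

\bibitem[Ful97]{Fulton}
W.~Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts 35, Cambridge University Press, 1997.

\bibitem[Mag05]{Magyar}
P.~Magyar, \emph{Bruhat order for two flags and a line}, J. Algebraic Combin. \textbf{21} (2005), 71--101.

\bibitem[MWZ99]{MWZ}
P.~Magyar, J.~Weyman, and A.~Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. \textbf{141} (1999), 97--118.

\bibitem[RS90]{RS}
R.~W. Richardson and T.~A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990), 389--436.

\bibitem[Tra09]{Travkin}
R.~Travkin, \emph{Mirabolic Robinson--Schensted--Knuth correspondence}, Selecta Math. (N.S.) \textbf{14} (2009), 727--758.

\end{thebibliography}

\end{document}
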